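\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=27mm]{geometry}

\numberwithin{equation}{section}

\def\ga{\gamma}
\def\de{\delta}
\def\la{\lambda}
\def\si{\sigma}
\def\oo{\omega}
\def\ep{\varepsilon}
\def\Om{\Omega}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\DD{\mathbb{D}}
\def\HH{\mathcal{H}}
\def\NN{N_{\mathcal N}}
\def\dd{\partial}
\def\1{\mathbf{1}}
\def\tr{\operatorname{tr}}
\def\re{\operatorname{Re}}
\def\supp{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The optimal boundary term in the P\'olya inequality
for the Neumann problem in planar convex domains}
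\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\NN(\Om,\la)$ be the number of Neumann eigenvalues of a planar domain $\Om$
not exceeding $\la$. We show that
$$
\NN(\Om,\la)\ge \frac{|\Om|\la}{4\pi}+\frac{4-\pi}{8\pi}\big(|\dd\Om|\sqrt\la-C\big)_+
$$
for all bounded convex $\Om$ and all $\la\ge0$, with an absolute constant $C$.
Both coefficients are optimal, and for every eigenvalue index the bound is attained
up to a bounded error. For the Robin problem in a simply connected domain we prove
$N_\si(\Om,\la)\ge(4\pi)^{-1}|\Om|\la-(2\pi)^{-1}\int_{\dd\Om}\si$. This contains both
the P\'olya inequality and the Hersch--Payne--Schiffer inequality.
\footnote{Keywords: P\'olya conjecture, Neumann problem, Robin problem, convex domains,
two-term estimates.}
\end{abstract}

\section{Formulation of the results}
Take a bounded Lipschitz domain $\Om\subset\R^2$ of area $|\Om|$ and perimeter $|\dd\Om|$,
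and a real function $\si\in L_\infty(\dd\Om)$. The Robin problem
$$
-\Delta u=\mu u\ \ \text{in}\ \Om,\qquad
\frac{\dd u}{\dd\nu}+\si u=0\ \ \text{on}\ \dd\Om
$$
has eigenvalues $\mu_1\le\mu_2\le\dots$, repeated according to multiplicity. The function
$N_\si(\Om,\la)=\#\{l:\mu_l\le\la\}$ equals the largest dimension of a subspace of
$W_2^1(\Om)$ on which the form
\begin{equation}
\label{Q}
Q[u]=\int_\Om\big(|\nabla u|^2-\la|u|^2\big)+\int_{\dd\Om}\si|u|^2\,ds
\end{equation}
is non-positive. For the Neumann problem, $\si=0$, we write $\NN(\Om,\la)$.
In this case the conjecture of G.~P\'olya \cite{P1} is the inequality
\begin{equation}
\label{polya}
\NN(\Om,\la)\ge\frac{|\Om|\la}{4\pi},\qquad\la\ge0.
\end{equation}
The results closest to ours are the following:
\begin{itemize}
\item P\'olya \cite{P2} (1961) and Kellner \cite{Kellner} (1966) obtained \eqref{polya}
for tiling domains;
\item Kr\"oger \cite{Kr} (1992) obtained it for arbitrary domains with $8\pi$ in place of $4\pi$;
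\item Filonov, Levitin, Polterovich and Sher \cite{FLPS} (2022) settled the disk
and the circular sectors;
\item for convex domains, Filonov \cite{F} (2023) replaced $8\pi$ by $2\sqrt3\,j_0^2$,
where $j_0$ is the first positive zero of $J_0$;
\item Tang and Wang \cite{TW} (2026) proved \eqref{polya}, with strict inequality,
for all simply connected Lipschitz domains. Their estimate has a positive remainder,
expressed through a unitary operator attached to the boundary.
\end{itemize}

So the best coefficient of $|\Om|\la$ is known, and the next question is what can be added
to it. For a fixed smooth planar domain the two-term Weyl formula
\begin{equation}
\label{weyl}
\NN(\Om,\la)=\frac{|\Om|\la}{4\pi}+\frac{|\dd\Om|\sqrt\la}{4\pi}+o(\sqrt\la),
\qquad\la\to\infty,
\end{equation}
is established in the recent preprint \cite{Iv}; we do not use it. For Riesz means of
positive order, two-term estimates that are uniform over convex domains are due to Frank
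and Larson \cite{FL1,FL2}. Our main result gives the best uniform second term for the
counting function itself.

\begin{theorem}
\label{main}
There is an absolute constant $C$ such that
\begin{equation}
\label{13}
\NN(\Om,\la)\ge\frac{|\Om|\la}{4\pi}+\frac{4-\pi}{8\pi}\big(|\dd\Om|\sqrt\la-C\big)_+
\end{equation}
for every bounded convex domain $\Om\subset\R^2$ and every $\la\ge0$.
If either of the two coefficients is increased, the statement fails for every $C$.
\end{theorem}

The coefficient $(4-\pi)/(8\pi)\approx0.0342$ is smaller than the coefficient
$1/(4\pi)\approx0.0796$ in \eqref{weyl}. It comes from long rectangles whose width is half
a wavelength. Theorem \ref{main} leads to a complete list of the estimates of this form.

\begin{cor}
\label{cor}
Let $a,b\ge0$. The inequality $\NN(\Om,\la)\ge a|\Om|\la+b|\dd\Om|\sqrt\la-C$ holds with
one constant $C$ for all bounded convex $\Om\subset\R^2$ and all $\la\ge0$ if and only if
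$$
4\pi a\le1\qquad\text{and}\qquad\pi^2a+2\pi b\le1.
$$
\end{cor}

The first step of the proof extends \eqref{polya} to other boundary conditions.

\begin{theorem}
\label{robin}
Let $\Om\subset\R^2$ be a bounded simply connected Lipschitz domain, and let
$\si\in L_\infty(\dd\Om)$ be real, of arbitrary sign. Then
\begin{equation}
\label{14}
N_\si(\Om,\la)\ge\frac{|\Om|\la}{4\pi}-\frac1{2\pi}\int_{\dd\Om}\si\,ds,\qquad\la\ge0.
\end{equation}
\end{theorem}

For $\si=0$ this is the non-strict form of the theorem of Tang and Wang. For $\la=0$ and a
constant $\si<0$ it is the Hersch--Payne--Schiffer inequality \cite{HPS}: the $l$-th positive
Steklov eigenvalue does not exceed $2\pi l/|\dd\Om|$. That inequality is sharp for every $l$
\cite{GP}, so the coefficient $1/(2\pi)$ cannot be increased. Sharp bounds for the second and
third Robin eigenvalues, with a constant $\si$ in a bounded range of $\si|\dd\Om|$, were found
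in \cite{FrL,GL}.

\begin{rem}
\label{r14}
Letting $\la$ increase to $\mu_{l+1}$ in \eqref{13}, we get for the Neumann eigenvalues of a
convex domain
$$
|\Om|\,\mu_{l+1}+\frac{4-\pi}2\,|\dd\Om|\sqrt{\mu_{l+1}}\le4\pi l+\frac{4-\pi}2\,C,
\qquad l\ge1.
$$
The rectangle $(0,l)\times(0,1)$ has $\mu_{l+1}=\pi^2$, and for it the left hand side equals
$4\pi l+\pi(4-\pi)$. Thus the estimate is exact up to an error bounded in $l$, and $C\ge2\pi$.
In the same way \eqref{14} gives $|\Om|\,\mu_{l+1}\le4\pi l+2\int_{\dd\Om}\si\,ds$ for the
positive Robin eigenvalues.
\end{rem}

\section{Lemmas}

\begin{lemma}
\label{sum}
If $t>1$, then $\ \sum_{1\le m<t}\sqrt{1-m^2/t^2}>\frac\pi4\,(t-1)$.
\end{lemma}

\begin{proof}
The sum is continuous in $t$ and concave between consecutive integers, and both sides vanish
at $t=1$. So we may assume that $t=n\ge2$ is an integer. The probability densities
$$
\beta_m(x)=(n-1)\binom{n-2}{m-1}x^{m-1}(1-x)^{n-m-1},\qquad m=1,\dots,n-1,
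$$
on $[0,1]$ have means $m/n$, and their sum is $n-1$. By Jensen's inequality,
$\sqrt{1-m^2/n^2}>\int_0^1\sqrt{1-x^2}\,\beta_m(x)\,dx$. It remains to sum over $m$.
\end{proof}

\begin{lemma}
\label{prufer}
Let $p>0$ and $U$ be continuous on a compact interval $I$, and let $b>0$. Then the form
$\int_I(p|v'|^2-U|v|^2)\,dx$ is non-positive on a space of $W_2^1$-functions vanishing at the
ends of $I$, of dimension at least
$$
\frac1\pi\int_I\min\Big(\frac bp,\frac Ub\Big)\,dx-1.
$$
\end{lemma}

\begin{proof}
Take a real solution $v\not\equiv0$ of $(pv')'+Uv=0$ vanishing at the left end. The Pr\"ufer
substitution $v=\rho\sin\vartheta$, $pv'=b\rho\cos\vartheta$ gives
$\vartheta'=(b/p)\cos^2\vartheta+(U/b)\sin^2\vartheta$. Hence the number of intervals between
consecutive zeros of $v$ is at least the stated quantity. The form vanishes on the span of the
restrictions of $v$ to these intervals.
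\end{proof}

We write $\T=\R/2\pi\mathbb Z$ and $\HH=\ell_2(\mathbb N_0)$, with the standard basis
$e_0,e_1,\dots$. Scalar products are linear in the first argument.

\begin{lemma}
\label{toeplitz}
Let $G$ be a smooth function on $\T$ whose values are invertible operators in $\HH$, and let
$G-I$ be trace class and continuous in the trace norm. Consider the functions
$F=\sum_{m\le0}F_me^{imt}\in L_2(\T;\HH)$ for which $GF$ has only positive frequencies.
They are smooth, and they form a space whose dimension is at least the winding number of
$\det G$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto the frequencies $m\le0$. The space in question is the kernel
of the Toeplitz operator $T_G=\Pi G$ in the range of $\Pi$. The function $G-I$ is a uniform
limit of trigonometric polynomials with coefficients of finite rank. So $[\Pi,G]$ is compact,
and $T_G$ is a Fredholm operator with the parametrix $T_{G^{-1}}$.

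Let $E_n$ be the projection onto the span of $e_0,\dots,e_n$. The symbols
$G_n=I+E_n(G-I)E_n$ tend to $G$ uniformly in the trace norm. For large $n$ the segment between
$G$ and $G_n$ consists of invertible symbols, so the two have the same index and the same
winding number. The symbol $G_n$ is the direct sum of a matrix function and the identity.
By the Gohberg--Krein theorem \cite{GK}, the index of $T_{G_n}$ equals the winding number of
$\det G_n$; the sign is plus because $\Pi$ selects non-positive frequencies.
The dimension of the kernel is at least the index.

Finally, $F_m=\sum_{n\ge1}(G^{-1})_{m-n}(GF)_n$ decays faster than any power of $|m|$.
\end{proof}

\begin{lemma}
\label{approx}
Let $\Om$, $\si$ and $\la$ be as in Theorem \ref{robin}. There are smooth simply connected
domains $\Om_r$ and smooth functions $\si_r$ on $\dd\Om_r$ such that
$$
|\Om_r|\to|\Om|,\qquad|\dd\Om_r|\to|\dd\Om|,\qquad
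\int_{\dd\Om_r}\si_r\,ds\to\int_{\dd\Om}\si\,ds\qquad\text{as}\ \ r\to1,
$$
and $N_{\si_r}(\Om_r,\la)\le N_\si(\Om,\la)$ for $r$ close to $1$.
If $\Om$ is convex, then so are $\Om_r$; if $\si=0$, then $\si_r=0$.
\end{lemma}

\begin{proof}
Let $f$ map the unit disk $\DD$ conformally onto $\Om$. Put $f_r(\zeta)=f(r\zeta)$ and
$\Om_r=f_r(\DD)$, $r<1$. Convexity is preserved by Study's theorem. Since $\dd\Om$ is a
chord-arc curve, $f'$ belongs to the Hardy space $H^p$ for some $p>1$ \cite[Ch.~7]{Pom}.
Thus $f_r'\to f'$ in $L_p(\T)$ and, by the Hardy--Littlewood embedding, in $L_{2p}(\DD)$.
Choose $\si_r$ so that $(\si_r\circ f_r)|f_r'|\to(\si\circ f)|f'|$ in $L_p(\T)$.
The three limits follow.

Functions in $W_2^1(\DD)$ and their traces are integrable to every finite power. Therefore the
forms \eqref{Q}, transplanted to $\DD$, converge in the norm of bounded forms on $W_2^1(\DD)$.
The limit form is coercive on a subspace of codimension $N_\si(\Om,\la)$. Hence so are the forms
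with $r$ close to $1$.
\end{proof}

Put $\oo=(\cos\phi,\sin\phi)$ and $\oo^\perp=(-\sin\phi,\cos\phi)$. A pair $\ell=(\phi,p)$
denotes the line $x\cdot\oo^\perp=p$ directed along $\oo$. The points with
$x\cdot\oo^\perp>p$ lie on its left. The space of lines carries the measure $d\ell=d\phi\,dp$.

Let $\Om$ be a bounded convex domain, not necessarily smooth. For a line $\ell$ meeting $\Om$,
let $R\ell$ be its mirror image in the tangent at the point where $\ell$ enters $\Om$.
Thus $R$ is the inverse of the billiard map. Let $s$ be the arc length coordinate of the entry
point, or of the exit point, and let $\alpha\in(0,\pi)$ be the angle with the tangent there.
In both cases $d\ell=\sin\alpha\,d\alpha\,ds$. So the lines meeting $\Om$ have total measure
$2|\dd\Om|$, all iterates of $R$ are defined almost everywhere, and $R$ preserves the measure.

For smooth boundaries the next lemma goes back to Rychlik \cite{Ry}. We adapt the argument of
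Wojtkowski \cite{Wo}.

\begin{lemma}
\label{three}
In any bounded convex domain, the periodic points of $R$ of period at most $3$ form a set of
measure zero.
\end{lemma}

\begin{proof}
There are no fixed points, and period $2$ forces $\alpha=\pi/2$.

The angle of the tangent is a monotone function of $s$, so it has a derivative $\kappa(s)$
almost everywhere. Discarding a null set, we consider only triangular orbits for which $\kappa$
exists at all three vertices $s_1,s_2,s_3$. Denote the side lengths by $l_{ij}$, the angles
between the sides and the tangents by $\alpha_i\in(0,\pi/2)$, and the perimeter by
$\Lambda(s_1,s_2,s_3)$. Suppose that these orbits have positive measure. Then so has the set $E$
of the corresponding pairs $(s_1,s_2)$, because $d\ell$ has a density with respect to
$ds_1\,ds_2$.

The reflection law means that $\nabla\Lambda=0$. At each of our triples $\nabla\Lambda$ is
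differentiable relative to its domain of definition, and
$$
\Lambda_{ij}=\frac{\sin\alpha_i\sin\alpha_j}{l_{ij}}\quad(i\ne j),\qquad
\Lambda_{11}=\sin^2\alpha_1\Big(\frac1{l_{12}}+\frac1{l_{13}}\Big)-2\kappa(s_1)\sin\alpha_1.
$$
The function $s_3(s_1,s_2)$ is continuous on $E$. It is differentiable relative to $E$, since
$\dd_2\Lambda=0$ and $\Lambda_{23}\ne0$. At a density point of $E$ the Hessian $(\Lambda_{ij})$
therefore has a two-dimensional kernel, and $\Lambda_{11}\Lambda_{23}=\Lambda_{12}\Lambda_{13}$.
Together with the law of cosines, $l_{23}^2=(l_{12}+l_{13})^2-4l_{12}l_{13}\sin^2\alpha_1$,
this gives
\begin{equation}
\label{21}
\kappa(s_1)\,\Lambda=2\sin^3\alpha_1\qquad\text{almost everywhere on}\ E.
\end{equation}
By Fubini's theorem we can fix $s_1$ so that the set of $s_2$ satisfying \eqref{21} has a
non-isolated point. Differentiate \eqref{21} along this set at that point. The left hand side
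has zero derivative, as $\nabla\Lambda=0$. The right hand side does not, as
$|d\alpha_1/ds_2|=\sin\alpha_2/l_{12}\ne0$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{robin}}
Identify $\R^2$ with $\C$ and put $k=\sqrt\la$. Following Tang and Wang \cite{TW}, consider the
weighted shift in $\HH$,
$$
Se_0=\sqrt2\,e_1,\qquad Se_n=e_{n+1}\quad(n\ge1),
\qquad\text{and put}\quad J(z)=\tfrac12\,(zS^*+\bar zS).
$$
If $\Pi_n$ is the projection onto $e_n$, then
\begin{equation}
\label{31}
S^*S-SS^*=2\Pi_0-\Pi_1,\qquad S^*S+SS^*=2I+\Pi_1.
\end{equation}
Let $\Om$ be smooth and simply connected, and let $\si$ be smooth. Let $\ga(s)$, $s\in\R$, be
the counterclockwise arc length parametrization of $\dd\Om$, with period $P=|\dd\Om|$.
Define unitary operators $V(s)$ and $M$ by
\begin{equation}
\label{32}
V'=iHV,\quad V(0)=I,\qquad H(s)=kJ(\ga'(s))+\si(\ga(s))\,\Pi_0,\qquad M=V(P).
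\end{equation}

\begin{theorem}
\label{phase}
Let $\la>0$. The operator $M-I$ is trace class. If $e^{i\theta_n}$, $0\le\theta_n<2\pi$, are
the eigenvalues of $M$, then
\begin{equation}
\label{33}
N_\si(\Om,\la)\ge\frac{|\Om|\la}{4\pi}-\frac1{2\pi}\int_{\dd\Om}\si\,ds
+\frac1{2\pi}\sum_n\theta_n.
\end{equation}
\end{theorem}

For $\si=0$ this inequality is obtained in the course of the proof in \cite{TW}, by following
the eigenphases as $\la$ varies. We work at a fixed $\la$ and produce trial functions from the
kernel of a Toeplitz operator.

\begin{proof}
{\it Step 1: reduction to the boundary.}
Write $\dd=\dd/\dd z$ and $\bar\dd=\dd/\dd\bar z$. Let $Y=(y_0,y_1,\dots)$ be a smooth
$\HH$-valued function on $\overline\Om$, and let $Y'$ be its derivative along $\ga$.
Stokes' formula gives
\begin{gather*}
\int_{\dd\Om}\ip{iY'}Y\,ds=2\int_\Om\big(\|\bar\dd Y\|^2-\|\dd Y\|^2\big),\\
\int_{\dd\Om}\ip{J(\ga')Y}Y\,ds
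=2\re\int_\Om i\big(\ip{\bar\dd Y}{SY}+\ip{S^*Y}{\dd Y}\big).
\end{gather*}
Completing the squares and using \eqref{31}, we obtain
\begin{multline}
\label{34}
\int_{\dd\Om}\ip{iY'+kJ(\ga')Y}Y\,ds\\
=\int_\Om\Big(2\big\|\bar\dd Y-\tfrac{ik}2SY\big\|^2-2\big\|\dd Y-\tfrac{ik}2S^*Y\big\|^2
-k^2|y_0|^2+\tfrac{k^2}2|y_1|^2\Big).
\end{multline}
Let $TY=(y_1/\sqrt2,y_2,y_3,\dots)$, and suppose that
\begin{equation}
\label{35}
\dd Y=\tfrac{ik}2\,TY.
\end{equation}
Then $y_n$ is a non-zero multiple of $\dd^ny_0$, so $y_0$ determines $Y$. Moreover,
$$
\dd Y-\tfrac{ik}2S^*Y=-(\dd y_0)\,e_0,\qquad\tfrac{k^2}2|y_1|^2=4|\dd y_0|^2,\qquad
\big\|\bar\dd Y-\tfrac{ik}2SY\big\|\ge|\bar\dd y_0|.
$$
As $|\nabla y_0|^2=2|\dd y_0|^2+2|\bar\dd y_0|^2$, formula \eqref{34} implies
\begin{equation}
\label{36}
Q[y_0]\le\int_{\dd\Om}\ip{iY'+HY}Y\,ds.
\end{equation}
Equation \eqref{35} is satisfied by $Y=EF$, where $F$ is antiholomorphic and
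$$
E(z)=e^{ikzT/2}\,e^{ik\bar zS/2}.
$$

{\it Step 2: a determinant.}
We may assume that $\ga(0)=0$. Put $Z(s)=V(s)^*E(\ga(s))$. Then $Z'=V^*BVZ$, where
$$
B=\tfrac{ik}2\,\ga'\,(T-S^*)
+\tfrac{ik}2\,\overline{\ga'}\,\big(e^{ik\ga T/2}Se^{-ik\ga T/2}-S\big)-i\si\Pi_0.
$$
The operator $T-S^*$ has rank one and zero trace. Since $TS-ST=\Pi_0$, the second bracket
equals $\frac{ik\ga}2\int_0^1e^{itk\ga T/2}\,\Pi_0\,e^{-itk\ga T/2}dt$. It is trace class, with
trace $ik\ga/2$. Now $Z(0)=I$ and $Z(P)=M^*$, so $Z-I$ and $M-I$ are trace class.
The increment of $\log\det Z$ over $[0,P]$ is
\begin{equation}
\label{37}
\int_0^P\tr B\,ds=-\frac{k^2}4\int_{\dd\Om}z\,d\bar z-i\int_{\dd\Om}\si\,ds
=i\Big(\frac{|\Om|\la}2-\int_{\dd\Om}\si\,ds\Big).
\end{equation}

{\it Step 3: trial functions.}
Let $\Theta$ be any self-adjoint trace class operator with $e^{i\Theta}=M$ and
$\Theta\le2\pi I$. Take a conformal map $f:\DD\to\Om$ with $f(1)=\ga(0)$. It extends to a
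diffeomorphism of the closures. Define $s(t)$ by $f(e^{it})=\ga(s(t))$, $s(0)=0$, and put
$$
G(t)=e^{it\Theta/2\pi}\,Z(s(t)).
$$
This function is smooth and $2\pi$-periodic, because $V(s+P)=V(s)M$. By \eqref{37} the winding
number of $\det G$ equals
\begin{equation}
\label{38}
\frac{|\Om|\la}{4\pi}-\frac1{2\pi}\int_{\dd\Om}\si\,ds+\frac{\tr\Theta}{2\pi}.
\end{equation}
Let $F$ belong to the space of Lemma \ref{toeplitz}, so that $g=GF=\sum_{m\ge1}g_me^{imt}$.
Extend $F$ to an antiholomorphic function in $\DD$, transplant it to $\Om$, and put $Y=EF$.
On the boundary $Y=Ve^{-it\Theta/2\pi}g$, and \eqref{36} gives
$$
Q[y_0]\le\int_0^{2\pi}\Big\langle i\frac{dg}{dt}+\frac\Theta{2\pi}\,g,\ g\Big\rangle\,dt
=\sum_{m\ge1}\ip{(\Theta-2\pi m)g_m}{g_m}\le0.
$$
The map $F\mapsto y_0$ is injective. Hence $N_\si(\Om,\la)$ is at least \eqref{38}.

Finally, let $\Theta$ have the eigenvalues $\theta_n$ for $n\le n_0$, and for $n>n_0$ their
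representatives modulo $2\pi$ in $(-\pi,\pi]$. These representatives are absolutely summable.
Letting $n_0\to\infty$ we get \eqref{33}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{robin}]
For $\la>0$, drop the last term in \eqref{33} and apply Lemma \ref{approx}. The case $\la=0$
follows since $N_\si$ is right-continuous in $\la$.
\end{proof}

\section{Lemmas on wave packets}
From now on $\si=0$. To estimate $\sum\theta_n$ we show that for large $k$ the operator $M$
moves wave packets along billiard trajectories. No bound on the curvature will be needed.

Embed $\HH$ into $L_2(\T,d\phi/2\pi)$ by $e_n=e^{in\phi}$. Extend $S$ by $Se_{-1}=0$ and
$Se_n=e_{n+1}$ for $n\le-2$. This extends $J$, $V$ and $M$, and $\HH$ reduces all of them.
The difference between $J(z)$ and the multiplication by $z\cdot\oo$ vanishes on vectors
orthogonal to $e_{-1},e_0,e_1$. Put $D=(ik)^{-1}d/d\phi$, so that $De_n=(n/k)e_n$. We write
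\begin{equation}
\label{41}
\Psi(s)=V(s)\Psi(0),\qquad\psi(s)=e^{-ik\ga(s)\cdot\oo}\,\Psi(s),\qquad\|\Psi(0)\|=1.
\end{equation}

In this section $k=k_j\to\infty$, and $\Om_j$ are smooth bounded convex domains in the strip
$0<x_2<1$. We assume that they converge, locally in the Hausdorff sense, to a set $\Om_\infty$
which is a bounded convex domain or a horizontal strip. The map $R$ refers to $\Om_\infty$;
in a strip we consider only non-horizontal lines. The index $j$ is often omitted.

We say that unit vectors $\psi_j$ {\it concentrate on the line} $(\phi_0,p_0)$ if
$$
\|\1_{|\phi-\phi_0|>\ep}\,\psi_j\|+\|\1_{|D+p_0|>\ep}\,\psi_j\|\to0
\qquad\text{for every}\ \ \ep>0.
$$
Sequences concentrating on different lines are asymptotically orthogonal. The truncation
$\1_{|D+p_0|\le1}\psi_j$ differs from $\psi_j$ by a vector tending to zero, and its image under
$D+p_0$ tends to zero. So the identity
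\begin{equation}
\label{42}
D\,e^{iky\cdot\oo}=e^{iky\cdot\oo}\,(D+y\cdot\oo^\perp)
\end{equation}
shows that $e^{iky_j\cdot\oo}\psi_j$ concentrates on $(\phi_0,\,p_0-y\cdot\oo_0^\perp)$ whenever
$y_j\to y$. In particular, concentration of $\psi(s)$ on a geometric line is not affected by a
convergent sequence of shifts of the origin.

\begin{lemma}
\label{free}
Fix $a\in C^\infty(\T)$, a bounded interval $I$ and $c>0$. Suppose that
$0\le s_j''-s_j'\le P_j$ and
\begin{equation}
\label{43}
\ga_j(s)\cdot\oo^\perp-p\ge c\,(1+|\ga_j(s)|)\qquad
\text{for}\ \ s\in[s_j',s_j''],\ \ \phi\in\supp a,\ \ p\in I.
\end{equation}
Then $\ \|\psi(s'')-\psi(s')\|\le2\,\|\psi(s')-a\,\1_I(-D)\psi(s')\|+O(k^{-1/2})$.
\end{lemma}

\begin{proof}
Put $\psi_0=a\,\1_I(-D)\psi(s')=a\sum c_ne_n$. The sum contains $O(k)$ terms, with $-n/k\in I$,
and $\sum|c_n|^2\le1$. By \eqref{43}, two integrations by parts give
$$
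\int_\T a(\phi)\,e^{-im\phi}\,e^{i(k\ga\cdot\oo+n\phi)}\,d\phi=O\big(k^{-2}(1+|\ga|)^{-2}\big),
\qquad m=-1,0,1.
$$
The function $\psi(s)$ is obtained by the unitary evolution with the generator
$ik\,e^{-ik\ga\cdot\oo}(J(\ga')-\ga'\cdot\oo)\,e^{ik\ga\cdot\oo}$. By the Cauchy--Schwarz
inequality, this generator maps $\psi_0$ to a vector of norm $O(k^{-1/2}(1+|\ga|)^{-2})$.
The part of a convex curve inside a disk of radius $\rho$ has length at most $2\pi\rho$, so
$\int_0^P(1+|\ga|)^{-2}ds$ is bounded by an absolute constant. By Duhamel's formula the
evolution moves $\psi_0$ by $O(k^{-1/2})$, and the claim follows.
\end{proof}

\begin{lemma}
\label{refl}
Let a line $\ell$ enter $\Om_\infty$ at a point $x_*$ where the tangent exists, and let
$\ga_j(s_j)\to x_*$. Then the following holds for all sufficiently small $\de_0>0$.
If $\psi_j(s_j-\de_0)$ concentrates on $\ell$, then $\psi_j(s_j+\de_0)$ concentrates on $R\ell$.
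\end{lemma}

\begin{proof}
We may assume that $s_j=0$ and $\ga_j(0)=x_*=0$. Then $\ell=(\phi_0,0)$ and $R\ell=(\phi_1,0)$.
If $\tau$ is the unit tangent at $x_*$, then
$$
\tau\cdot\oo_0=\tau\cdot\oo_1=:c,\qquad-\tau\cdot\oo_0^\perp=\tau\cdot\oo_1^\perp=:v>0,
\qquad c^2+v^2=1.
$$
Let $0<\de<\de_0$. In this proof $o(1)$ denotes a quantity $\ep_{j,\de}$ with
$\lim_{\de\to0}\limsup_{j\to\infty}|\ep_{j,\de}|=0$, and $o(\de^m)=\de^mo(1)$.
Limits of supporting lines are supporting lines, and the tangent turns monotonically. Hence
\begin{equation}
\label{44}
\max_{|s|\le\de}|\ga'(s)-\tau|+\int_{-\de}^\de|\ga''|\,ds=o(1).
\end{equation}
Take $\de_0$ so small that, for large $j$ and $|s|\le\de_0$, we have
$\ga'\cdot\oo^\perp\le-v/2$ for $\phi$ in a fixed neighbourhood of $\phi_0$, and
$\ga'\cdot\oo^\perp\ge v/2$ for $\phi$ in a fixed neighbourhood of $\phi_1$.
Then Lemma \ref{free} with $I=[-v\de/4,v\de/4]$ applies on $[-\de_0,-\de]$ and on $[\de,\de_0]$.
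The corresponding cut-off functions $a$ equal $1$ near $\phi_0$ and near $\phi_1$ respectively,
and they do not depend on $\de$.

In particular, $\psi(-\de)$ concentrates on $\ell$. Put
$d=\ga(-\de)\cdot\oo_0^\perp=v\de+o(\de)$. We replace $\Psi(-\de)$ by the normalized vector
$\1_{|D-d|\le d/2}\Psi(-\de)$. By \eqref{42} this changes the solution by a vector tending to
zero as $j\to\infty$. The new solution stays in $\HH$. It also stays in the domain of $D$, as
$S$ and $S^*$ are bounded in the graph norm.

Write $J=J(\ga'(s))$ and $K=J(-i\ga'(s))$. Up to terms of finite rank, these are the
multiplications by $\ga'\cdot\oo$ and by $\ga'\cdot\oo^\perp$. Therefore
\begin{equation}
\label{45}
\|(D-v\de)\Psi\|=o(\de),\qquad\|(J-c)\Psi\|+\|(K+v)\Psi\|=o(1)\qquad\text{at}\ \ s=-\de.
\end{equation}
In $\HH$, the relation $[D,S]=S/k$ and \eqref{31} give
$$
ik[D,J]=K,\qquad ik[K,J]=\tfrac k2\,(2\Pi_0-\Pi_1),\qquad J^2+K^2=I+\tfrac12\Pi_1,
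$$
and consequently
\begin{equation}
\label{46}
\tfrac{ik}2\,[DK+KD,\,J]=K^2-\tfrac12\Pi_1=I-J^2.
\end{equation}
We have $(D\Psi)'=ikJD\Psi+K\Psi$ and $((J-c)\Psi)'=ikJ(J-c)\Psi+J'\Psi$. So \eqref{44} and
\eqref{45} imply
$$
\|D\Psi\|=O(\de),\qquad\|(J-c)\Psi\|=o(1)\qquad\text{on}\ \ [-\de,\de].
$$
Put $m_1=\re\ip{D\Psi}{K\Psi}$ and $m_2=\|D\Psi\|^2$. By \eqref{46},
$$
m_1'=1-\|J\Psi\|^2+\re\ip{D\Psi}{K'\Psi},\qquad m_2'=2m_1.
$$
Integrating from the initial values given by \eqref{45}, we find
\begin{equation}
\label{47}
m_1(s)=v^2s+o(\de),\qquad m_2(s)=v^2s^2+o(\de^2),\qquad|s|\le\de.
\end{equation}

Now let $s=\de$. A diagonal unitary operator transforms $J$ into $J(1)$, which is the matrix of
the multiplication by $\cos t$ in the basis $1,\sqrt2\cos t,\sqrt2\cos2t,\dots$. This operator
has no eigenvectors, so its approximate eigenvectors tend weakly to zero. Thus
$\ip\Psi{e_0}$ and $\ip\Psi{e_1}$ are $o(1)$, and $\|(K^2-v^2)\Psi\|=o(1)$.
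Together with \eqref{47} this gives
$$
\|D\Psi-\de K\Psi\|^2=m_2-2\de m_1+\de^2\|K\Psi\|^2=o(\de^2).
$$
Let $\chi=(v-K)\Psi$. Since $D\ge0$ in $\HH$ and $\|[D,K]\|=O(1/k)$,
$$
0\le\ip{D\chi}\chi=\de\,\ip{(v-K)K\Psi}\chi+o(\de)=-v\de\,\|\chi\|^2+o(\de).
$$
Hence $\|(K-v)\Psi\|=o(1)$ and $\|(D-v\de)\Psi\|=o(\de)$. In terms of $\psi$, by \eqref{42} and
\eqref{44}, we have proved that
\begin{equation}
\label{48}
\big\|\,|\oo-\oo_1|\,\psi(\de)\big\|=o(1),\qquad\|D\psi(\de)\|=o(\de).
\end{equation}
Lemma \ref{free} on $[\de,\de_0]$ now gives $\|\psi(\de_0)-\psi(\de)\|=o(1)$. The original vector
$\psi_j(\de_0)$ does not depend on $\de$. So \eqref{48} shows that it concentrates on
$(\phi_1,0)$.
\end{proof}

\begin{lemma}
\label{loop}
Let the lines $\ell_i=R^i\ell_0$ be defined for all $i\ge0$. Suppose that for each $i$ the
points $\ga_j(0)$ eventually stay on one side of $\ell_i$, at a distance bounded away from zero.
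Suppose that this is the left side exactly for an infinite sequence of indices
$0=i_0<i_1<\dots$. If $\psi_j(0)$ concentrates on $\ell_0$, then $\psi_j(mP_j)$ concentrates on
$\ell_{i_m}$ for every $m\ge1$.
\end{lemma}

\begin{proof}
The part of $\dd\Om_j$ on the left of $\ell_i$ is an arc, and $\ga_j$ runs along it from the exit
point of $\ell_i$ to the entry point. The entry point of $\ell_i$ and the exit point of
$\ell_{i+1}$ have the same limit. So $\ga_j$ runs through the left arcs of
$\ell_0,\ell_1,\dots$ in turn, up to gaps or overlaps of length tending to zero. It passes the
point $\ga_j(0)$ exactly on the arcs with the numbers $i_0,i_1,\dots$.

Fix $m$, and remove the $\de_0$-neighbourhoods of the first $i_m$ transition points, with
$\de_0$ small. On the rest of the $i$-th arc, up to the time $mP_j$, the distance from $\ell_i$
is bounded below, by convexity. If $\Om_\infty$ is a strip, this distance also grows linearly
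with $|\ga_j|$, because $0\le x_2\le1$ and $\ell_i$ is not horizontal. Thus \eqref{43} holds
there for $(\phi,p)$ near $\ell_i$. It remains to apply Lemmas \ref{free} and \ref{refl}
alternately.
\end{proof}

\section{Proof of Theorem \ref{main}}
Let $w(\Om)$ be the width of the narrowest strip containing $\Om$. By Blaschke's theorem, a convex
domain contains a disk of radius $w(\Om)/3$. As in the work of Frank and Larson \cite{FL2} on
Riesz means, we treat separately the domains that are wide compared with the wavelength and
those that are not.

\begin{theorem}
\label{wide}
Let $\Om_j$ be smooth bounded convex domains with $w(\Om_j)\sqrt{\la_j}\to\infty$. Then
$$
\liminf_{j\to\infty}\
\frac{\NN(\Om_j,\la_j)-(4\pi)^{-1}|\Om_j|\la_j}{|\dd\Om_j|\sqrt{\la_j}}\ \ge\ \frac1{8\pi}.
$$
\end{theorem}

\begin{proof}
We may assume that $w(\Om_j)=1$, so that $k\to\infty$. We may also assume that $\Om_j$ lies in
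the strip $0<x_2<1$, that its projection to the first axis is $(0,L_j)$, and that $\ga_j(0)$ is
a leftmost boundary point. Let $\Theta$ now be the operator in $\HH$ with $e^{i\Theta}=M$ and
with the eigenvalues $\theta_n\in[0,2\pi)$, extended by zero to $\HH^\perp$.
By Theorem \ref{phase} it suffices to show that every subsequence has a further subsequence
along which
\begin{equation}
\label{51}
\liminf\frac{\tr\Theta}{kP}\ge\frac14.
\end{equation}

Fix a real $\chi\in C_0^\infty(\R)$ with $\int\chi^2=1$. Let $\ell$ be the line through $(x,0)$
with a non-horizontal direction $\phi_0$, and let $\xi=\cos\phi_0$. Then $d\ell=dx\,d\xi$. Put
$$
\psi_\ell(\phi)=\sqrt{2\pi|\sin\phi|}\ k^{1/4}\,\chi\big(\sqrt k\,(\cos\phi-\xi)\big)\,
e^{-ikx\cos\phi}
$$
if $\sin\phi\sin\phi_0>0$, and $\psi_\ell(\phi)=0$ otherwise. For large $k$ these are unit
vectors, and they concentrate on $\ell$. Let $\Psi_\ell=e^{ik\ga(0)\cdot\oo}\psi_\ell$.
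Plancherel's formula in $x$ gives
$\frac k{2\pi}\int|\ip u{\Psi_\ell}|^2d\ell\le\|u\|^2$ for all $u\in L_2(\T)$. Therefore
\begin{equation}
\label{52}
\tr\Theta\ge\frac k{2\pi}\int\ip{\Theta\Psi_\ell}{\Psi_\ell}\,d\ell.
\end{equation}

Suppose that $\ell_0=\ell$ satisfies the assumptions of Lemma \ref{loop}, and let $d_j$ be the
distance from $\ga_j(0)$ to $\ell$. Then
$$
\|(D-d_j)\Psi_\ell\|=O\big(k^{-1/2}(1+|\ga_j(0)|)\big)=o(d_j),
$$
so the component of $\Psi_\ell$ in $\HH^\perp$ tends to zero. Let $q=q(\ell)$ be the least
$m\ge1$ with $\ell_{i_m}=\ell$, and let $q=\infty$ if there is none. By Lemma \ref{loop},
$$
\ip{M^m\Psi_\ell}{\Psi_\ell}=\ip{\psi(mP)}{\psi(0)}\to0
\qquad\text{unless $q$ divides $m$}.
$$
Consequently, every weak limit of the spectral measures of $M$ in the states $\Psi_\ell$ is
invariant under the rotation by $2\pi/q$. For $q=\infty$ it is the uniform measure. The argument
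$\theta\in[0,2\pi)$ is lower semicontinuous on the unit circle, and its mean over the vertices
of any regular $q$-gon is at least $\pi(1-1/q)$. Hence
\begin{equation}
\label{53}
\liminf\ip{\Theta\Psi_\ell}{\Psi_\ell}\ge\pi\Big(1-\frac1{q(\ell)}\Big).
\end{equation}

{\it Case 1: $L_j$ is bounded.}
Along a subsequence, $\Om_j$ converges to a bounded convex domain $\Om_\infty$ of perimeter
$P_\infty=\lim P_j$, and $\ga_j(0)\to x_0$. Let $X$ be the set of lines that meet $\Om_\infty$
and have $x_0$ on their left. Its measure is $P_\infty$. By the Poincar\'e recurrence theorem,
almost every $\ell\in X$ satisfies the assumptions of Lemma \ref{loop}. The number $q(\ell)$ is
finite only on periodic orbits of $R$, and then it is the number of lines of the orbit that lie
in $X$. Let $E_n$ be the set of lines of least period $n$. Averaging over orbits and using
Lemma \ref{three}, we get
$$
\int_X\frac{d\ell}{q(\ell)}\le\sum_{n\ge4}\frac1n\int_{E_n}d\ell\le\frac{2P_\infty}4.
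$$
Now \eqref{52}, \eqref{53} and Fatou's lemma give
$\liminf k^{-1}\tr\Theta\ge\frac12(P_\infty-\frac12P_\infty)$, which is \eqref{51}.

{\it Case 2: $L_j\to\infty$.}
The lower and upper boundaries of $\Om_j$, as functions of $t=x_1/L_j\in(0,1)$, are bounded and
respectively convex and concave. Along a subsequence they converge locally uniformly, and their
difference is at least $\frac23\min(t,1-t)$. So for each $t\in(0,1)$ the domains
$\Om_j-(tL_j,0)$ converge to a strip.

Take the line $\ell$ through $(tL_j,0)$ with a direction $\phi_0\in(0,\pi)$, $\phi_0\ne\pi/2$,
and move the origin to $(tL_j,0)$. This changes neither $M$ nor $\Psi_\ell$. The point
$\ga_j(0)$ now goes to infinity on the left, so Lemma \ref{loop} applies with $i_m=2m$.
An oblique trajectory in a strip is not periodic, so $q=\infty$. By \eqref{52}, \eqref{53} and
Fatou's lemma in the variables $(t,\xi)\in(0,1)\times(-1,1)$, we obtain
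$\liminf(kL_j)^{-1}\tr\Theta\ge1$. As $P_j\le2L_j+2$, this implies \eqref{51}.
\end{proof}

\begin{theorem}
\label{narrow}
For every $A>\pi$ there is a constant $C_A$ such that
$$
\NN(\Om,\la)\ge\frac{|\Om|\la}{4\pi}+\frac{4-\pi}{8\pi}\,|\dd\Om|\sqrt\la-C_A
$$
for all smooth bounded convex $\Om$ and all $\la>0$ with $w(\Om)\sqrt\la\le A$.
\end{theorem}

\begin{proof}
In this proof $C$ denotes constants depending only on $A$. We may assume that $\la=1$ and
$$
\Om=\{(x,y):\ 0<x<L,\ f_-(x)<y<f_+(x)\},\qquad0\le f_\pm\le w(\Om)\le A.
$$
The function $h=f_+-f_-$ is concave, and $|\dd\Om|\le2L+2A$. We may also assume that $L>2A$.
Put $\ep=|f_-'|+|f_+'|$. By convexity, $\ep\le2$ on $[A,L-A]$ and $\int_0^L\ep\,dx\le4A$.

For a compact interval $I\subset(0,L)$, let $n(I)$ be the largest dimension of a subspace of
$W_2^1(\Om)$ consisting of functions that vanish for $x\notin I$ and satisfy $Q[u]\le0$.
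It suffices to split $[A,L-A]$ into at most $C$ intervals $I$ with
\begin{equation}
\label{54}
n(I)\ge\frac1\pi\int_I\Big(1+\frac{h-\pi}4\Big)\,dx-C.
\end{equation}
Indeed, the sum of these inequalities gives
$\NN(\Om,1)\ge\frac{|\Om|}{4\pi}+\frac{4-\pi}{4\pi}L-C$.

Let $u=h^{-1/2}v(x)$, where $v$ vanishes outside $I$. As $\sqrt h$ is concave, integration by
parts gives
$$
Q[u]=\int_I\Big(|v'|^2+\frac{(\sqrt h)''}{\sqrt h}\,|v|^2-|v|^2\Big)dx
\le\int_I\big(|v'|^2-|v|^2\big)\,dx.
$$
So, for any $I$,
\begin{equation}
\label{55}
n(I)\ge|I|/\pi-1.
\end{equation}
This proves \eqref{54} on the intervals where $h\le\pi$. At most two of them are needed.

Put $U_m(h)=1-\pi^2m^2/h^2$. We claim that each point $h_0\in[\pi,A]$ has a neighbourhood in
$[\pi,A]$ on which
\begin{equation}
\label{56}
\sum_{m=0}^r\min\Big(b_m,\frac{U_m(h)}{b_m}\Big)\ge1+\frac{h-\pi}4
\end{equation}
for some $r$ and some constants $b_m>0$. If $h_0>\pi$, take all $m<h_0/\pi$ and
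$b_m=\sqrt{U_m(h_0)}$. Then \eqref{56} is strict at $h_0$ by Lemma \ref{sum}. If $h_0=\pi$, take
$r=1$ and $b_0=b_1=1$. Then \eqref{56} is an equality at $h=\pi$, and $U_1'(\pi)=2/\pi>1/4$.
This proves the claim.

By the compactness of $[\pi,A]$ and the concavity of $h$, the rest of $[A,L-A]$ splits into at
most $C$ intervals $I$, on each of which $h\ge\pi$ and \eqref{56} holds with one collection
$\{b_m\}$. This collection is taken from a finite list depending only on $A$. On such an interval
we use the trial functions
$$
u(x,y)=h^{-1/2}\Big(v_0(x)+\sqrt2\,\sum_{m=1}^rv_m(x)\cos\frac{\pi m\,(y-f_-)}h\Big).
$$
With $v=(v_0,\dots,v_r)$, the integrals over a vertical section satisfy
\begin{gather*}
\int\big(|u|^2-|u_y|^2\big)\,dy=\sum_mU_m(h)\,|v_m|^2,\\
\Big(\int|u_x|^2\,dy\Big)^{1/2}\le|v'|+C\ep|v|.
\end{gather*}
Therefore
$$
Q[u]\le\sum_{m=0}^r\int_I\Big((1+C\ep)\,|v_m'|^2-\big(U_m(h)-C\ep\big)\,|v_m|^2\Big)\,dx.
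$$
Apply Lemma \ref{prufer} to the $m$-th term with $b=b_m$. The terms with $\ep$ cost at most
$C\int_I\ep\,dx\le C$, and \eqref{54} follows from \eqref{56}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{approx} we may assume that $\Om$ is smooth. Since $4-\pi<1$, Theorem \ref{wide}
provides an absolute constant $A>\pi$ such that
$$
\NN(\Om,\la)\ge\frac{|\Om|\la}{4\pi}+\frac{4-\pi}{8\pi}\,|\dd\Om|\sqrt\la
\qquad\text{if}\quad w(\Om)\sqrt\la>A.
$$
Otherwise the same inequality holds up to the constant $C_A$, by Theorem \ref{narrow}. Together
with \eqref{polya} this gives \eqref{13}. The first coefficient is optimal by Weyl's law, and the
second one by the rectangles of Remark \ref{r14}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The two conditions are necessary, by Weyl's law and by the same rectangles. Next we show that
\begin{equation}
\label{57}
\NN(\Om,\la)\ge\frac{|\dd\Om|\sqrt\la}{2\pi}-1-\frac{12}\pi.
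\end{equation}
We may take $\la=1$ and $\Om$ smooth. If $w(\Om)\le12$, then \eqref{57} follows from \eqref{55}
and $|\dd\Om|\le2L+24$. If $w(\Om)>12$, then $\Om$ contains a disk of radius $4$, so
$|\Om|\ge2|\dd\Om|$, and \eqref{57} follows from \eqref{polya}. Adding \eqref{13} and \eqref{57}
with the weights $4\pi a$ and $1-4\pi a$, we get the required inequality with
$b=(1-\pi^2a)/(2\pi)$.
\end{proof}

\begin{rem}
Theorem \ref{wide} is proved by compactness, so we obtain no numerical value of the constant $C$
in \eqref{13}; its best value remains unknown. The proof of Theorem \ref{phase} uses complex
analysis and a connected boundary. It gives no information on the P\'olya conjecture for domains
with holes, or for convex domains in $\R^d$ with $d\ge3$.
\end{rem}

\end{document}
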